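\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\done}{\hspace*{5mm}$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf \textit{M} Equilibrium by Sorting}\\[3mm]
{\large\sc Elementary Proofs of Equivalence and Existence}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}

\noindent Goeree and Louis showed that, up to a null set, $M$ equilibrium predicts the same choices as three families of models: $\mu$ equilibrium, $\varepsilon$-proper equilibrium, and regular Quantal Response Equilibrium. We give a short proof. After each player's strategies are sorted, every model becomes a condition on the odds between neighboring strategies, and its parameters can be read off in closed form. No calculus of rank correspondences is needed, and no response function has to be interpolated. We also prove that every finite game has an $M$ equilibrium, by counting ties instead of invoking a fixed-point theorem.

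\section{Introduction}

Game theorists have several ways to let players err. They can restrict strategy sets, following \citet{Selten1975}, bound the relative frequency of costly mistakes, following \citet{Myerson1978}, or soften best replies, as in the Quantal Response Equilibrium (QRE) of \citet{McKelveyPalfrey1995}.

Within a given game, however, the choice of approach hardly matters once parameters are free to vary. The main theorem of \citet[Proposition 3]{GoereeLouis2021} says that three such families of models fill out, up to a null set, the choice sets of one parameter-free concept, $M$ \textit{equilibrium}. Their Corollary 1 adds that an $M$ equilibrium exists in every finite game. This paper proves both results in full, directly from the definitions.

\subsection{Motivation for a Simpler Proof}

The original argument translates $M$ equilibrium into the language of set-valued rank correspondences and establishes rules for composing them. These rules give the equivalence with $\mu$ equilibrium and, combined with the theorem of \citet{Kakutani1941}, existence. The equivalence with QRE takes a separate construction. For each profile, a function on the real line is interpolated through the pairs of payoffs and probabilities, supplied with two tails, and normalized.

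Two observations make these steps unnecessary.
\begin{itemize}
\item[(i)] \textbf{Neighboring odds.} A totally mixed strategy over $K$ sorted options is determined by the $K-1$ odds between neighbors. A logit rule with one precision for each neighboring pair controls these odds separately. Finding a quantal response that fits a given profile then amounts to $K-1$ divisions.
\item[(ii)] \textbf{Breaking ties.} Start from uniform play and nudge every player toward her better options. A small nudge may break payoff ties but preserves every strict comparison. There are finitely many ties, so after finitely many nudges choices and payoffs are ranked alike.
\end{itemize}
Both arguments use only that expected payoffs are continuous.

\subsection{Related Prior Approaches}

The interpolation used by Goeree and Louis comes from \citet{Goeree2019}. \citet{VelezBrown2018} take another route, through a finite-dimensional family of control costs, to show that any interior profile ranked exactly like its payoffs is a regular QRE. Our proof retains from Goeree and Louis the two easy parameter choices: $\mu$ is the profile itself, and $\varepsilon$ is close enough to one.

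The device in (i) has a precedent in machine learning. To calibrate classifiers, \citet{Rahimi2020} sort a vector of scores, rescale its consecutive differences, and apply the logit map. They show that such maps are continuous and preserve order. The rule used here is the case in which the scale factors depend only on rank. We check that it is also increasing in own payoff, which makes it a regular quantal response.

The invariant behind (ii) is the \textit{weak payoff monotonicity} of \citet{VelezBrown2018}. \citet{VelezBrown2019} produce monotone profiles by mixing a given profile with a logit response and taking a fixed point. \citet[Proposition 5]{GoereeLouis2021} perturb uniform play, but only in generic games in which it leaves no payoff ties. The counting argument below needs neither a fixed point nor genericity. No result from these papers is used in our proofs.

\subsection{Road Map}

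Section 2 defines $M$ equilibrium and states existence. Section 2.1 describes the parametric models, Section 2.2 states the main theorem, and Section 2.3 records two by-products. Section 3 concludes. Appendix A proves the main results and Appendix B the by-products.

\section{$M$ Equilibrium}

Let $G$ be a finite normal-form game in which player $i\in N$ has $K_i\geq 2$ pure strategies.\footnote{A player with one strategy makes no choice and can be omitted.} Write $\Sigma_i$ for her mixed strategies, $\Sigma=\prod_i\Sigma_i$ for the profiles, and $\Sigma_{int}$ for the totally mixed profiles. Her belief is a point $\omega_i\in\prod_{j\neq i}\Sigma_j$, and $\Omega$ is the set of belief profiles. The expected payoff of her $k$th strategy is $\pi_{ik}(\omega_i)$. When beliefs are correct, $\omega_i=\sigma_{-i}$, we write $\pi_{ik}(\sigma)$.

\begin{definition}[Goeree and Louis]\label{def:M}
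A pair of non-empty sets $M^c\subseteq\Sigma_{int}$ and $M^b\subseteq\Omega$ is admissible if, for all $\sigma\in M^c$, $\omega\in M^b$, and $i,j,k$,
\begin{subequations}
\begin{align}
\pi_{ij}(\omega_i)<\pi_{ik}(\omega_i)&\;\Longrightarrow\;\sigma_{ij}<\sigma_{ik},\label{Ma}\\
\pi_{ij}(\omega_i)<\pi_{ik}(\omega_i)&\;\Longleftrightarrow\;\pi_{ij}(\sigma)<\pi_{ik}(\sigma).\label{Mb}
\end{align}
\end{subequations}
The closures of an admissible pair that is maximal under inclusion form an \textbf{M equilibrium}. The closure of $M^c$ is its \textbf{M-choice set}.
\end{definition}

Call $\sigma\in\Sigma_{int}$ \textit{monotone} if, for all $i,j,k$,
\begin{equation}\label{mon}
\pi_{ij}(\sigma)<\pi_{ik}(\sigma)\;\Longrightarrow\;\sigma_{ij}<\sigma_{ik},
\end{equation}
and \textit{colorable} if the reverse implication holds as well.

By \eqref{Ma} and \eqref{Mb}, every member of $M^c$ is monotone. Conversely, \textit{every monotone $\sigma$ belongs to an $M$-choice set}. Indeed, collect all monotone profiles and all beliefs that induce the same payoff rankings as $\sigma$. This pair is admissible and contains $\sigma$ together with its correct beliefs. It is maximal because \eqref{Mb} forces any further profile or belief to induce those same rankings.

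\begin{proposition}\label{prop:exist}
Every finite game has a colorable profile and, hence, an $M$ equilibrium.
\end{proposition}

\subsection{Three Parametric Models}

A mixed strategy is \textit{regular} if its entries are positive and distinct, and a profile is regular if each player's strategy is. Given $\mu\in\Sigma$, the profile $\sigma$ is a $\mu$ \textit{equilibrium} if each $\sigma_i$ is a convex combination of permutations $\nu$ of the vector $\mu_i$ that satisfy $\pi_{ij}(\sigma)<\pi_{ik}(\sigma)\Rightarrow\nu_j<\nu_k$ for all $j,k$.\footnote{Goeree and Louis also attach a set of supporting beliefs to $\sigma$. Correct beliefs always qualify, so this places no further restriction on $\sigma$.}

A profile $\sigma\in\Sigma_{int}$ is an $\varepsilon$\textit{-proper equilibrium} if $\pi_{ij}(\sigma)<\pi_{ik}(\sigma)\Rightarrow\sigma_{ij}\leq\varepsilon\sigma_{ik}$ for all $i,j,k$.

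A quantal response $R_i:\R^{K_i}\to\Sigma_i$ is \textit{regular} if it is continuous, its values are totally mixed, $R_{ij}(x)$ is strictly increasing in $x_j$, and $x_j<x_k$ implies $R_{ij}(x)<R_{ik}(x)$. Let $\mathscr{R}$ be the set of profiles of regular quantal responses. Then $\sigma$ is a \textit{QRE} for $R\in\mathscr{R}$ if $\sigma_i=R_i(\pi_i(\sigma))$ for all $i$.

We need only a small part of $\mathscr{R}$. The player index is dropped in the next definition.

\begin{definition}\label{def:RL}
Let $\lambda_1,\ldots,\lambda_{K-1}>0$. For $x\in\R^K$, list the strategies so that $x_{(1)}\leq\cdots\leq x_{(K)}$. The \textbf{rank-logit response} to $x$ is the probability vector $p$ with
\begin{equation}\label{RL}
\frac{p_{(k+1)}}{p_{(k)}}\,=\,\exp\bigl(\lambda_k\,(x_{(k+1)}-x_{(k)})\bigr),\qquad 1\leq k<K.
\end{equation}
\end{definition}
Ordinary logit is the case in which all $\lambda_k$ are equal.

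\begin{lemma}\label{lem:RL}
The rank-logit response is well defined and regular.
\end{lemma}

\subsection{$M$ Equilibrium as a Meta Theory}

The game has \textit{non-thick indifference curves} if $\{\sigma:\pi_{ij}(\sigma)=\pi_{ik}(\sigma)\}$ has Lebesgue measure zero for all $i$ and $j\neq k$. As in the original theorem, this generic condition is needed only to obtain the last of the four statements.

\begin{proposition}[Goeree and Louis]\label{prop:meta}
Consider the statements:
\begin{enumerate}
\item $\sigma$ lies in some $M$-choice set.
\item There is a regular $\mu\in\Sigma$ for which $\sigma$ is a $\mu$ equilibrium.
\item There is an $\varepsilon\in(0,1)$ for which $\sigma$ is an $\varepsilon$-proper equilibrium.
\item There is an $R\in\mathscr{R}$ for which $\sigma$ is a QRE.
\end{enumerate}
In any finite game and for almost all $\sigma\in\Sigma_{int}$, statements 1--3 are equivalent and are implied by 4. If indifference curves are non-thick, all four are equivalent for almost all $\sigma\in\Sigma_{int}$.
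\end{proposition}

To see why, suppose there are no ties and label a player's strategies from worst to best. Let $r_k$ be the odds of strategy $k+1$ against strategy $k$, and let $d_k>0$ be their payoff gap. The models require, for every $k$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Model & Condition & Parameters\\ \hline
$M$ equilibrium & $r_k>1$ & none\\
$\mu$ equilibrium & $r_k=\mu_{k+1}/\mu_k$ & $0<\mu_1<\cdots<\mu_K$\\
$\varepsilon$-proper equilibrium & $r_k\geq 1/\varepsilon$ & $0<\varepsilon<1$\\
rank-logit QRE & $r_k=\exp(\lambda_kd_k)$ & $\lambda_k>0$
\end{tabular}
\end{center}
Each of the last three rows can be solved for its parameters exactly when the first row holds.

\medskip

\noindent\textbf{Example: Reading Off the Parameters}

\noindent In the symmetric Mondriaan game of Goeree and Louis, strategies $R$, $B$, and $Y$ have payoff rows $(9,6,4)$, $(8,8,2)$, and $(4,4,5)$. If both players use $(0.6,0.3,0.1)$, expected payoffs are $(7.6,7.4,4.1)$. In the order $Y,B,R$, the odds are $r=(3,2)$ and the gaps are $d=(3.3,0.2)$. The profile is thus a $\mu$ equilibrium with $\mu$ equal to itself, a $\frac12$-proper equilibrium, and a rank-logit QRE with $\lambda_1=(\log 3)/3.3$ and $\lambda_2=(\log 2)/0.2$.

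\subsection{Ties and Smoothness}

The next two results are not needed for Propositions \ref{prop:exist} and \ref{prop:meta}. The first recovers the characterization of regular QRE in \citet{VelezBrown2018} and shows that rank-logit misses none of them, even at ties.

\begin{corollary}\label{cor:exact}
In any finite game, the regular QRE, the rank-logit QRE, and the colorable profiles form the same set.
\end{corollary}

Our definition of a regular quantal response is that of Goeree and Louis. The axioms of \citet{Goeree2005} also ask for differentiability, with $\partial R_{ij}/\partial x_j>0$. Rank-logit generally has kinks, as does the interpolated response in the original proof, but they can be removed.

\begin{corollary}\label{cor:smooth}
Proposition \ref{prop:meta} remains true if the responses in statement 4 must be infinitely differentiable with $\partial R_{ij}/\partial x_j>0$.
\end{corollary}

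\section{Conclusions}

Away from ties, the models unified by $M$ equilibrium are different ways of writing that $K_i-1$ odds exceed one. This also explains why the infinite-dimensional space $\mathscr{R}$ predicts so little beyond the other models: in a given game, $K_i-1$ precisions per player already generate every regular QRE.

Existence is elementary because $M$ equilibrium is defined by inequalities. The situation differs for $\mu$ equilibrium with a \textit{prescribed} $\mu$. That existence result includes Nash's theorem, as the case $\mu_i=(1,0,\ldots,0)$, and we neither use nor reprove it.

\section*{Appendix A. Proofs}

\noindent\textbf{Proof of Prop.\ \ref{prop:exist}.}
For an array $v=(v_{ij})$, let $I(v)=\{(i,j,k):v_{ij}<v_{ik}\}$. Consider the profiles $\sigma\in\Sigma_{int}$ with $I(\sigma)\subseteq I(\pi(\sigma))$. Uniform play is one. Choose one for which the finite set $I(\sigma)$ has the most elements, and for $t>0$ define $\tau\in\Sigma_{int}$ by
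\[
\tau_{ij}\,\propto\,\sigma_{ij}\exp(t\,\pi_{ij}(\sigma)).
\]
Since $\pi_{ij}(\sigma)\leq\pi_{ik}(\sigma)$ implies $\sigma_{ij}\leq\sigma_{ik}$, the profile $\tau$ is ranked exactly like $\pi(\sigma)$. For small $t$ it is so close to $\sigma$ that all strict payoff comparisons survive. Hence
\[
I(\sigma)\,\subseteq\,I(\pi(\sigma))\,=\,I(\tau)\,\subseteq\,I(\pi(\tau)).
\]
The last inclusion puts $\tau$ among the profiles considered. By the choice of $\sigma$, the first inclusion is then an equality. So $\sigma$ is colorable and, being monotone, belongs to an $M$-choice set.\done

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:RL}.}
By \eqref{RL}, all probabilities are positive, a higher payoff gets a higher probability, and equal payoffs get equal probabilities. In particular, the order in which ties are listed is immaterial. The response is continuous on each of the $K!$ closed cones on which a given listing is valid, and therefore on $\R^K$.

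Now raise the payoff of the strategy $j$ in position $k$ by $s>0$, keeping the listing valid. Then $p_l/p_j$ is multiplied by $e^{-\lambda_{k-1}s}$ if $l$ is listed before $j$, and by $e^{-\lambda_ks}$ if $l$ is listed after $j$. So $p_j=1/\sum_l(p_l/p_j)$ strictly increases. Any increase in $x_j$ consists of finitely many such moves, with relisting at ties.\done

\medskip

\noindent\textbf{Proof of Prop.\ \ref{prop:meta}.}
Almost every $\sigma$ is regular, so fix a regular $\sigma$. Each of the four statements gives
\[
\pi_{ij}(\sigma)<\pi_{ik}(\sigma)\;\Longrightarrow\;\sigma_{ij}\leq\sigma_{ik}.
\]
For 1 this holds because $\sigma$ is a limit of monotone profiles and $\pi$ is continuous, for 2 by averaging, and for 3 and 4 by definition. As $\sigma_i$ has distinct entries, the inequality is strict. Thus each statement implies that $\sigma$ is monotone.

Conversely, let $\sigma$ be monotone. Then 1 holds, as shown after Definition \ref{def:M}, and 2 holds with $\mu=\sigma$ and the identity permutation. Label strategies so that $\sigma_{i1}<\cdots<\sigma_{iK_i}$ and put
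\[
r_{ik}=\sigma_{i,k+1}/\sigma_{ik}>1,\qquad d_{ik}=\pi_{i,k+1}(\sigma)-\pi_{ik}(\sigma).
\]
By \eqref{mon}, a strictly better strategy has a higher label. Hence 3 holds with $\varepsilon=1/\min_{i,k}r_{ik}$, and all $d_{ik}\geq0$. If indifference curves are non-thick, then for almost every such $\sigma$ all $d_{ik}>0$. In that case \eqref{RL} shows that $\sigma_i$ is the rank-logit response to $\pi_i(\sigma)$ for $\lambda_{ik}=(\log r_{ik})/d_{ik}>0$, and Lemma \ref{lem:RL} gives 4.\done

\section*{Appendix B. Proofs of the Corollaries}

\noindent\textbf{Proof of Cor.\ \ref{cor:exact}.}
A rank-logit QRE is a regular QRE by Lemma \ref{lem:RL}. By continuity, a regular response satisfies $x_j\leq x_k\Rightarrow R_{ij}(x)\leq R_{ik}(x)$, so a regular QRE is colorable. For a colorable profile, sort strategies by probability and define $r_{ik}$ and $d_{ik}$ as above. Either $d_{ik}>0$ and $r_{ik}>1$, or $d_{ik}=0$ and $r_{ik}=1$. Equation \eqref{RL} holds with $\lambda_{ik}=(\log r_{ik})/d_{ik}$ in the first case and with $\lambda_{ik}=1$ in the second.\done

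\medskip

\noindent\textbf{Proof of Cor.\ \ref{cor:smooth}.}
It suffices to smooth a rank-logit response $p(\cdot)$ without changing its value at a given payoff vector $a$ with distinct entries. Let $\xi$ have i.i.d.\ entries with mean zero and a smooth density, supported so near zero that $a+\xi$ is always ranked like $a$. Define $q_j(x)\propto\exp\mathbb{E}[\log p_j(x+\xi)]$. The expectation is a convolution, so $q$ is smooth and totally mixed. For $l\neq j$,
\[
\log\frac{q_j(x)}{q_l(x)}\,=\,\mathbb{E}\Bigl[\log\frac{p_j(x+\xi)}{p_l(x+\xi)}\Bigr].
\]
By the proof of Lemma \ref{lem:RL}, the right side rises with $x_j$ at a rate of at least $\min_k\lambda_k$, which gives $\partial q_j/\partial x_j>0$. By symmetry it vanishes when $x_j=x_l$, so $x_j>x_l$ implies $q_j(x)>q_l(x)$. Finally, $\log(p_j/p_l)$ is linear on the cone containing $a$ and $\xi$ has mean zero, so $q(a)=p(a)$.\done

\end{document}
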